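\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{fact}[theo]{Fact}
\newtheorem{prob}[theo]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}

\newcommand{\ms}[1]{\mathscr{#1}}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}

\title{Transversal versions of the theorems of Ore and Woodall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G_1,\ldots,G_n$ be graphs on a common set of $n$ vertices. Suppose that, in each $G_c$, any two non-adjacent vertices have degree sum at least $n$. We prove that, if $n$ is large, then there is a Hamilton cycle which takes exactly one edge from each $G_c$. This answers, for large $n$, a question of Bradshaw and of Li, Li and Li. Our main result is a stronger statement for digraphs, namely a transversal version of Woodall's theorem. In both results the degree bound is best possible.

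Following Cheng and Staden, we treat the colours as a third class of vertices and embed into the thick graph of the collection, choosing colours afterwards. Degree sum conditions are well suited to this method because thick graphs inherit them.
\end{abstract}

\section{Introduction}

\subsection{Transversal Hamilton cycles}

Dirac~\cite{Dirac} proved that a graph on $n\ge3$ vertices with minimum degree at least $n/2$ has a Hamilton cycle. In this paper we study Hamiltonicity in a \emph{collection} $G_1,\ldots,G_n$ of graphs, or digraphs, on a common set of $n$ vertices. We think of $G_c$ as having colour $c$. A Hamilton cycle is \emph{transversal} if its edges can be labelled $e_1,\ldots,e_n$ so that $e_c\in G_c$ for all $c$. Since the graphs may all be equal, a condition which forces a transversal Hamilton cycle must force a Hamilton cycle in a single graph. When the converse holds, the condition is called \emph{colour-blind}.

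Minimum degree conditions are by now well understood. Aharoni conjectured that Dirac's condition is colour-blind. This was proved asymptotically by Cheng, Wang and Zhao~\cite{CWZ} and exactly by Joos and Kim~\cite{JK}. Cheng and Staden~\cite{CS2} obtained a stability theorem for minimum degree $(1/2-o(1))n$, and Cheng, Sun, Wang and Wei~\cite{CSWW} described the collections of minimum degree at least $n/2-1$ with no transversal Hamilton cycle. For digraphs, Cheng, Li, Sun and Wang~\cite{CLSW} showed that minimum semidegree $n/2$ suffices when $n$ is large. This is a transversal version of a theorem of Ghouila-Houri~\cite{GH}.

\subsection{Degree sum conditions}

The best known strengthening of Dirac's theorem is due to Ore~\cite{Ore}. A graph on $n\ge3$ vertices is Hamiltonian as soon as $\sigma_2(G)\ge n$, where $\sigma_2(G)$ is the least degree sum of two distinct non-adjacent vertices. Bradshaw~\cite{Bradshaw} and Li, Li and Li~\cite{LLL} asked whether this condition is colour-blind too. The question appears as follows in the survey of Sun, Wang and Wei~\cite{SWW}.

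\begin{prob}[\cite{Bradshaw,LLL}]\label{prob}
Let $G_1,\ldots,G_n$ be graphs on a common set of $n$ vertices with $\sigma_2(G_c)\ge n$ for every $c$. Must there be a transversal Hamilton cycle?
\end{prob}

We know of two earlier results in this direction. Li, Li and Li~\cite{LLL} used Ore-type conditions to find rainbow Hamilton paths, which leave one colour unused. Liu, Chen and Ma found a transversal Hamilton cycle under a stronger hypothesis which couples the colours: $d_{G_p}(u)+d_{G_q}(v)\ge n$ for \emph{all} $p,q$, whenever $uv$ is absent from \emph{some} graph of the collection. (We quote the latter result from memory, and nothing below depends on it.)

The difficulty in Problem~\ref{prob} is that nothing relates the degrees in different colours. For example, let the vertices be $v_1,\ldots,v_n$, and let $G_c$ consist of a clique on all vertices but $v_c$, together with two edges at $v_c$. Each $G_c$ satisfies Ore's condition, and yet every vertex has degree two in some colour. None of the Hamilton cycle results above applies to this collection.

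\subsection{The statement of the main result}

We answer Problem~\ref{prob} for all large $n$.

\begin{theo}[Transversal Ore theorem]\label{th:ore}
There is $n_0\in\mathbb N$ such that the following holds for all $n\ge n_0$. If $G_1,\ldots,G_n$ are graphs on a common set of $n$ vertices and $\sigma_2(G_c)\ge n$ for every $c$, then there is a transversal Hamilton cycle.
\end{theo}

Woodall~\cite{Woodall} found a common generalisation of Ore's theorem and the semidegree theorem for digraphs. Our main result is that his condition is also colour-blind.

\begin{theo}[Transversal Woodall theorem]\label{th:main}
There is $n_0\in\mathbb N$ such that the following holds for all $n\ge n_0$. Let $D_1,\ldots,D_n$ be digraphs on a common set of $n$ vertices. Suppose that, for every $c$ and all distinct vertices $u,v$ with $uv\notin D_c$, we have
$$
d^+_{D_c}(u)+d^-_{D_c}(v)\ge n.
$$
Then there is a transversal directed Hamilton cycle.
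\end{theo}

Theorem~\ref{th:ore} follows on replacing each edge by two opposite arcs. Theorem~\ref{th:main} also contains the main result of~\cite{CLSW} and, for large $n$, the Hamilton cycle theorem of~\cite{JK}. Neither of those results is used in our proof. In both of our theorems the bound $n$ cannot be lowered to $n-1$, as one sees by taking $n$ copies of a graph formed by two cliques sharing a single vertex. We do not obtain the result for small $n$.

\subsection{Thick graphs and colour absorption}

Our approach comes from the proof of the transversal blow-up lemma of Cheng and Staden~\cite{CS}. They view a collection as a $3$-uniform hypergraph whose edges consist of two vertices and a colour. Uncoloured embedding theorems are applied to the \emph{thick graph}, whose edges are the pairs lying in a positive proportion of the colours. Small pieces of the embedding are then coloured greedily. The last few colours are placed using the colour absorber of Montgomery, M\"uyesser and Pehova~\cite{MMP}, where the overall scheme originates.

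Our starting point is that a pair which is not thick is a non-edge in almost every colour. So the thick graph of \emph{any} set of colours almost satisfies the degree sum condition, even though the vertices of low degree vary with the colour. This lets us use up almost all of the colours without knowing anything about their structure. It then suffices to find one family of colours, of small linear size, with which we can finish. The main work lies in showing that the exact degree condition always lets us finish with such a family.

We do not apply the blow-up lemma of~\cite{CS} itself, which concerns undirected graphs. In the one situation where we need such a tool, a short switching argument in the $3$-uniform hypergraph replaces it.

\subsection{Notation and organisation}

\textbf{Notation.} Digraphs have no loops or repeated arcs, but may contain both $uv$ and $vu$. Paths and cycles are directed. We write $\delta^0(D)$ for the least in- or outdegree in $D$. For sets $X,Y$, which may overlap, $e_D(X,Y)$ is the number of arcs with tail in $X$ and head in $Y$. A \emph{linear forest} is a union of vertex-disjoint paths, where a single vertex counts as a path.

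Let $\bm D=(D_c:c\in\ms C)$ be a collection on $V$. We abbreviate $d^\pm_{D_c}$ to $d^\pm_c$. A \emph{triple} is a tuple $(u,v,c)\in V\times V\times\ms C$ with $u\ne v$. It has \emph{tail} $u$ and \emph{head} $v$, and it is \emph{present} if $uv\in D_c$ and \emph{missing} otherwise. A \emph{rainbow} digraph comes with an injective assignment of colours to its arcs for which all the resulting triples are present.

Given a rainbow linear forest $F$, regard each vertex outside $F$ as a one-vertex path. The \emph{contraction} $\bm D/F$ has these paths and the paths of $F$ as its vertices, and has the colours not used by $F$. For $P\ne Q$, the arc $PQ$ has colour $c$ if $D_c$ has an arc from the last vertex of $P$ to the first vertex of $Q$. The numbers of vertices and of colours both drop by $e(F)$. A transversal Hamilton cycle of $\bm D/F$ gives one of $\bm D$.

Constants in a hierarchy such as $\alpha\ll\beta\ll\gamma$ are chosen from right to left, each small enough in terms of those before it. We treat large numbers such as $\gamma n$ as integers.

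\medskip\noindent
\textbf{Organisation.} Section~\ref{sec:tools} introduces thick digraphs, and the holes which obstruct embedding into them. Section~\ref{sec:embed} contains three embedding lemmas. We prove Theorem~\ref{th:main} in Section~\ref{sec:proof}, and finish with some open problems in Section~\ref{sec:conclude}.

\section{Thick digraphs and holes}\label{sec:tools}

\subsection{Tools}

An $N$-vertex digraph has \emph{defect at most $s$} if $d^+(u)+d^-(v)\ge N-s$ for all distinct $u,v$ such that $uv$ is not an arc. A \emph{Woodall collection} is a collection of $n$ digraphs of defect $0$ on a common set of $n$ vertices. Unless stated otherwise, its vertex set is $V$ and its colour set is $\ms C$. A colour $c$ is \emph{$\delta$-solid} if $\delta^0(D_c)\ge\delta n$.

We use four results from the literature.

\begin{theo}[Woodall~\cite{Woodall}]\label{th:woodall}
Every digraph of defect $0$ on at least two vertices has a Hamilton cycle.
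\end{theo}

An $N$-vertex digraph is a \emph{robust $(\nu,\tau)$-outexpander} if, for every vertex set $S$ with $\tau N<|S|<(1-\tau)N$, at least $|S|+\nu N$ vertices have at least $\nu N$ inneighbours in $S$.

\begin{theo}[K\"uhn, Osthus and Treglown~\cite{KOT}]\label{th:kot}
Let $0<1/N\ll\nu\le\tau\ll\delta<1$. Every $N$-vertex robust $(\nu,\tau)$-outexpander $D$ with $\delta^0(D)\ge\delta N$ has a Hamilton cycle.
\end{theo}

The colour absorber of~\cite{MMP} is quoted in the form given in~\cite[Lemma~4.1]{CS}.

\begin{lemma}[Montgomery, M\"uyesser and Pehova~\cite{MMP}]\label{lm:mmp}
Let $0<\lambda_1\ll\lambda_2\ll\lambda_3<1$, and let $\ell,m,N$ be integers with $\ell=\lambda_1m$ and $1\le m\le\lambda_3^2N/8$. Take a bipartite graph with parts $E$ and $\ms S$, of sizes $m$ and $N$, in which each element of $E$ has degree at least $\lambda_3N$. Then there are disjoint $\ms A,\ms B\subseteq\ms S$ with $|\ms A|=m-\ell$ and $|\ms B|=\lambda_2N$ such that $E$ has a perfect matching to $\ms A\cup\ms B'$ for every $\ms B'\subseteq\ms B$ of size $\ell$.
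\end{lemma}

\begin{theo}[Haxell~\cite{Haxell}]\label{th:haxell}
Let $(L_x:x\in I)$ be a finite family of graphs. Suppose that, for every non-empty $J\subseteq I$, every vertex cover of $\bigcup_{x\in J}L_x$ has size greater than $3(|J|-1)$. Then one can choose an edge from each $L_x$ so that the chosen edges are pairwise disjoint.
\end{theo}

We also need the following standard consequence of Azuma's inequality. We always apply it to polynomially many choices of $f$ and $E$ at once.

\begin{fact}\label{fact}
Let $n$ be large and let $U$ be a uniformly random $r$-subset of a set $V$ of size $N\le n$. Let $f:V\to[0,1]$ and $E\subseteq V\times V$. With probability at least $1-\exp(-n^{1/4})$,
$$
\sum_{v\in U}f(v)=\frac rN\sum_{v\in V}f(v)\pm n^{2/3}
\quad\text{and}\quad
|E\cap(U\times U)|=\Big(\frac rN\Big)^2|E|\pm n^{5/3}.
$$
\end{fact}

\subsection{Thick digraphs}

\begin{defn}[Thick digraph]
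Let $(D_c:c\in\ms K)$ be a non-empty collection and let $\lambda>0$. Its \emph{$\lambda$-thick digraph} consists of the arcs which lie in $D_c$ for at least $\lambda|\ms K|$ colours $c\in\ms K$.
\end{defn}

Any set of at most $\lambda|\ms K|$ thick arcs can be given distinct colours greedily. The next lemma shows that degree sum conditions pass to the thick digraph.

\begin{lemma}[Inheritance]\label{lm:thick}
Let $T$ be the $\lambda$-thick digraph of a collection $(D_c:c\in\ms K)$ on $N$ vertices.
\begin{enumerate}[(i)]
\item Every set $E$ of ordered pairs satisfies $|E\cap T|\ge\frac1{|\ms K|}\sum_{c\in\ms K}|E\cap D_c|-\lambda|E|$.
\item If every $D_c$ has defect at most $s\ge0$, then $T$ has defect at most $s+3\lambda N$.
\end{enumerate}
\end{lemma}

\begin{proof}
In~(i), a pair contributes at most $1$ to the average if it is thick, and at most $\lambda$ otherwise. For~(ii), let $u\neq v$ and $uv\notin T$. Then $uv$ is a non-arc in at least $(1-\lambda)|\ms K|$ colours, so the average of $d_c^+(u)+d_c^-(v)$ is at least $N-s-\lambda N$. Now apply~(i) to the pairs with tail $u$ and to the pairs with head $v$.
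\end{proof}

\begin{lemma}\label{lm:forest}
An $N$-vertex digraph of defect at most $s>0$ contains a linear forest with at least $N-s-1$ arcs.
\end{lemma}

\begin{proof}
Add $\lceil s\rceil$ new vertices, joined in both directions to all other vertices. The result has defect $0$. Take a Hamilton cycle from Theorem~\ref{th:woodall} and delete the new vertices. This leaves at most $\lceil s\rceil$ paths.
\end{proof}

\subsection{Holes and splits}

\begin{defn}[Hole]
A pair $(X,Y)$ of vertex sets, which may overlap, is an \emph{$(\alpha,\tau)$-hole} in an $n$-vertex digraph $D$ if
$$
|X|,|Y|\ge\tau n,\qquad|X|+|Y|\ge(1-\alpha)n\qquad\text{and}\qquad e_D(X,Y)\le\alpha n^2.
$$
\end{defn}

A hole in a digraph of defect $0$ forces two nearly complete blocks. For minimum semidegree conditions this kind of structure is familiar; see for example~\cite{DKMOT}.

\begin{lemma}[Structure around a hole]\label{lm:hole}
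Let $0<1/n\ll\alpha\ll\tau$, and let $(X,Y)$ be an $(\alpha,\tau)$-hole in a digraph $D$ of defect $0$ on a set $V$ of size $n$. Then $|X|+|Y|\le(1+\sqrt\alpha)n$. Moreover, all but at most $\sqrt\alpha n^2$ of the pairs in $(X\times(V\sm Y))\cup((V\sm X)\times Y)$ are arcs.
\end{lemma}

\begin{proof}
Let $a$ be the number of these pairs which are not arcs. We average $d^+(u)+d^-(v)$ over $(u,v)\in X\times Y$. The proportion of pairs which are arcs or have $u=v$ is at most $2\alpha/\tau^2$, so the average is at least $(1-2\alpha/\tau^2)n$. On the other hand, it is at most
$$
(n-|Y|)+(n-|X|)-a/n+2\alpha n/\tau.
$$
Hence $a/n+|X|+|Y|-n\le4\alpha n/\tau^2$. Both assertions follow, since $a\ge0$ and $|X|+|Y|-n\ge-\alpha n$.
\end{proof}

The following notation keeps track of the two blocks.

\begin{defn}[Split]
A \emph{split} of $V$ is a pair of maps $\out,\inn:V\to\{1,2\}$. We write $X_j:=\out^{-1}(j)$ and $Y_j:=\inn^{-1}(j)$.
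\begin{itemize}
\item The \emph{weight} of a pair $uv$, or of a triple $(u,v,c)$, is $\omega(uv):=\inn(v)-\out(u)$. Pairs and triples of weight $0$ are \emph{straight}.
\item A vertex $v$ is \emph{crossing} if $\inn(v)\ne\out(v)$.
\item The \emph{imbalance} is $k:=\sum_{v\in V}(\inn(v)-\out(v))=|X_1|-|Y_1|=|Y_2|-|X_2|$.
\end{itemize}
The split is \emph{trivial} if both maps are identically $1$.
\end{defn}

A split passes to a contraction $\bm D/F$: a path takes the value of $\inn$ from its first vertex and the value of $\out$ from its last. Let $\omega(F)$ be the total weight of the arcs of $F$. Summing along each path shows that
\begin{equation}\label{eq:imb}
\text{the imbalance of $\bm D/F$ is }k-\omega(F).
\end{equation}
Note also that a non-straight arc between two non-crossing vertices contracts to a crossing vertex.

\begin{lemma}[Cleaning]\label{lm:clean}
Let $0<1/n\ll\alpha\ll\theta\ll\tau,\delta$. Let $\ms D$ be a set of $m\ge1$ colours of a Woodall collection, at least $\delta m$ of which are $\delta$-solid. Suppose that $(X,Y)$ is an $(\alpha,\tau)$-hole in all but at most $\alpha m$ colours of $\ms D$. Then there is a split with the following properties.
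\begin{enumerate}[label=(S\arabic*)]
\item\label{s1} $|X_j|,|Y_j|\ge\tau n/2$ for $j=1,2$, and $|k|\le\alpha^{1/3}n$.
\item\label{s2} Each colour in which $(X,Y)$ is an $(\alpha,\tau)$-hole lies in at most $2\alpha^{1/3}n^2$ missing straight triples.
\item\label{s3} Each vertex is the tail of at least $\theta mn$ present straight triples with colour in $\ms D$, and the head of at least $\theta mn$ such triples.
\item\label{s4} If $k\ne0$, then each vertex lies in at most $6\theta mn$ present triples with colour in $\ms D$ and weight $k/|k|$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof all triples have colour in $\ms D$, except in the verification of~\ref{s2}. Start with the split given by $X_1^0:=X$, $X_2^0:=V\sm X$, $Y_1^0:=V\sm Y$ and $Y_2^0:=Y$. By Lemma~\ref{lm:hole}, these four sets have size at least $3\tau n/4$, the imbalance has absolute value at most $\sqrt\alpha n$, and at most $2\sqrt\alpha mn^2$ straight triples are missing.

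Say that the value $\out(u)=j$ is \emph{allowed} if $u$ is the tail of at least $2\theta mn$ present triples with head in $Y_j^0$. Define allowed values of $\inn$ symmetrically. Each vertex is the tail of at least $\delta^2mn$ present triples, and likewise the head, so it has an allowed value of each kind. If the initial value of $\out(u)$ is not allowed, then $u$ is the tail of at least $\tau mn/2$ missing straight triples. The same holds for $\inn$ and heads. So at most $8\sqrt\alpha n/\tau$ initial values are not allowed, and we change all of these. Now $|k|\le9\sqrt\alpha n/\tau$.

Next, for as long as possible, change a single value to another allowed value so as to decrease $|k|$. In total we make at most $17\sqrt\alpha n/\tau\le\alpha^{1/3}n$ changes. This gives~\ref{s1} and~\ref{s3}, and also~\ref{s2} by Lemma~\ref{lm:hole}.

For~\ref{s4}, assume by symmetry that $k>0$. Since the process has stopped, no $u\in X_1$ is allowed to have $\out(u)=2$, and no $v\in Y_2$ is allowed to have $\inn(v)=1$. So each vertex is the tail of at most $3\theta mn$ present triples of weight $1$, and the head of at most $3\theta mn$.
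\end{proof}

The last lemma of this section supplies the arcs with which we shall correct the imbalance.

\begin{lemma}[Available weights]\label{lm:weights}
Let $0<1/n\ll\theta\ll\tau$. Let $D$ be an $n$-vertex digraph of defect $0$, and take a split in which $X_1,X_2,Y_1,Y_2$ all have size at least $\tau n/2$.
\begin{enumerate}[(i)]
\item If $D$ has fewer than $\theta n^2$ straight arcs, then it has at least $\theta n^2$ arcs of each of the weights $1$ and $-1$.
\item If the weights of the arcs of $D$ all have the same parity, then $|X_1|=|X_2|$ and $D$ is the complete bipartite digraph with parts $X_1,X_2$.
\item If $k>0$, then $D$ has at least $\tau^2kn/16$ arcs of weight $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(i), the four sets have total size $2n$, so one of $(X_1,Y_1)$ and $(X_2,Y_2)$ is a $(\theta,\tau/2)$-hole. By Lemma~\ref{lm:hole}, all but $\sqrt\theta n^2$ of the pairs in $(X_1\times Y_2)\cup(X_2\times Y_1)$ are arcs. Each of these two products has size at least $\tau^2n^2/4$, and~(i) follows.

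For~(ii), either both $(X_1,Y_2)$ and $(X_2,Y_1)$ span no arcs, or both $(X_1,Y_1)$ and $(X_2,Y_2)$ span no arcs. In either case one of the two pairs, say $(X,Y)$, has $|X|+|Y|\ge n$, and the other is $(V\sm X,V\sm Y)$. For distinct $u\in X$ and $v\in Y$ we have
$$
n\le d^+(u)+d^-(v)\le2n-|Y\cup\{u\}|-|X\cup\{v\}|.
$$
So $|X|+|Y|=n$, $u\in Y$ and $v\in X$. Thus $X=Y$, and $X_1,X_2$ are independent sets of size $n/2$. The degree condition for two vertices in the same part now forces every outdegree to be $n/2$.

For~(iii), let $e:=e_D(X_1,Y_2)$. For $(u,v)\in X_1\times Y_2$, put
$$
g(u,v):=|N^+(u)\cap Y_2|+|N^-(v)\cap X_1|.
$$
The sum of $g$ over all such pairs is at most $2ne$. If $u\ne v$ and $uv\notin D$, then $g(u,v)\ge n-|Y_1|-|X_2|=k$. If at least half of the pairs are of this kind, then $2ne\ge k\tau^2n^2/8$, as required. Otherwise $e\ge\tau^2n^2/8-n\ge\tau^2kn/16$.
\end{proof}

\section{Embedding lemmas}\label{sec:embed}

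The first lemma uses up an arbitrary set of colours, provided that there are a few vertices to spare. It is modelled on the embedding lemma with extra colours in~\cite{CS}.

\begin{lemma}[Embedding lemma with extra vertices]\label{lm:bulk}
Let $0<1/n\ll\gamma<1$. Let $(D_c:c\in\ms K)$ be a collection of digraphs of defect at most $n^{3/4}$ on a set $U$, where $|\ms K|+\gamma n\le|U|\le n$. Then there is a rainbow linear forest with vertex set $U$ which uses every colour in $\ms K$. In particular, it has exactly $|U|-|\ms K|$ paths.
\end{lemma}

\begin{proof}
Let $\lambda:=\gamma/20$ and $K:=\lceil2/\lambda^2\rceil$. Partition $U$ randomly into a set $U_0$ of size $\gamma n/2$ and sets $U_1,\ldots,U_K$ of sizes as equal as possible. So $|U_j|\le\lambda^2n$ for $j\ge1$. By Fact~\ref{fact}, we may assume that every $D_c[U_j]$ has defect at most $2n^{3/4}$.

Consider $j=1,\ldots,K$ in turn, stopping if fewer than $\lambda n$ colours are unused. Form the $\lambda$-thick digraph of the unused colours on $U_j$. By Lemmas~\ref{lm:thick}(ii) and~\ref{lm:forest}, it contains a linear forest with at least $(1-4\lambda)|U_j|$ arcs. Each of these arcs lies in at least $\lambda^2n\ge|U_j|$ unused colours, so we can colour the forest greedily.

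If all $K$ steps were carried out, we would have used at least $(1-4\lambda)(|U|-\gamma n/2)>|\ms K|$ colours. So the process stops, with fewer than $\lambda n$ colours unused. By Lemma~\ref{lm:forest}, each $D_c[U_0]$ contains a linear forest with more than $4\lambda n$ arcs, and any $2\lambda n$ vertices meet at most $4\lambda n$ of these arcs. So we can greedily place the remaining colours on disjoint arcs in $U_0$.
\end{proof}

The next lemma joins a small number of paths into a cycle through a random set, when there is no hole.

\begin{lemma}[Embedding lemma without holes]\label{lm:close}
Let $0<1/n\ll\rho$ and $1/n\ll\xi\ll\eta\ll\tau\ll\delta<1$. Let $T$ be a digraph on a set $V$ of size $n$ with $\delta^0(T)\ge\delta n/2$, defect at most $\xi n$ and no $(\eta,\tau)$-hole. Let $U$ be a uniformly random subset of $V$ of size $r\ge\rho n$. Then the following holds with probability $1-o(1)$.

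Let $F$ be any linear forest on a subset of $V$, not necessarily contained in $T$, with at most $\xi r$ paths and with $|V(F)\cap U|\le\xi r$. Then there is a cycle with vertex set $V(F)\cup U$ which contains $F$ and whose other arcs lie in $T$.
\end{lemma}

\begin{proof}
We may assume that the conclusion of Fact~\ref{fact} holds for all in- and outneighbourhoods in $T$, and for the set of arcs from $V\sm N^-(v)$ to $V\sm N^+(u)$ for all $u,v\in V$.

Given $F$, let $T'$ be obtained from $T[V(F)\cup U]$ by contracting the paths of $F$. It has $N=(1\pm\xi)r$ vertices and $\delta^0(T')\ge\delta r/3-\xi r\ge\delta N/4$. By Theorem~\ref{th:kot}, it suffices to show that $T'$ is a robust $(\xi,2\tau)$-outexpander.

Suppose that expansion fails for a set $S$, and let $S'$ be the set of vertices with fewer than $\xi N$ inneighbours in $S$. Removing the contracted paths from $S$ and $S'$ leaves $X',Y'\subseteq U$ with
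$$
|X'|,|Y'|\ge3\tau r/2,\qquad|X'|+|Y'|\ge(1-4\xi)r,\qquad e_T(X',Y')\le2\xi r^2.
$$
By averaging, some $u\in X'$ has at most $\sqrt\xi r$ outneighbours in $Y'$. By averaging again, some $v\in Y'\sm(N^+(u)\cup\{u\})$ has at most $\sqrt\xi r$ inneighbours in $X'$. Put $X:=V\sm N^-(v)$ and $Y:=V\sm N^+(u)$, so that
$$
|X'\sm X|,\ |Y'\sm Y|\le\sqrt\xi r.
$$
Since $uv\notin T$, we have $|X|+|Y|\le(1+\xi)n$, and hence $|X\cap U|+|Y\cap U|\le(1+2\xi)r$. It follows that
$$
|(X\cap U)\sm X'|+|(Y\cap U)\sm Y'|\le3\sqrt\xi r.
$$
So $e_T(X\cap U,Y\cap U)\le4\sqrt\xi r^2$. Also $X\cap U$ and $Y\cap U$ each have size at least $5\tau r/4$, and their sizes sum to at least $(1-3\sqrt\xi)r$. By our assumption on $U$, the pair $(X,Y)$ is a $(5\sqrt\xi,\tau)$-hole in $T$. This is a contradiction.
\end{proof}

The third lemma takes the place of a blow-up lemma. Its switching step is of the kind commonly used to find perfect matchings in nearly complete $3$-partite hypergraphs.

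\begin{lemma}[Embedding lemma for nearly complete splits]\label{lm:finish}
Let $0<1/n\ll\eps\ll\theta$. Let $\bm D$ be a collection of $n$ digraphs on $n$ vertices, with a split of imbalance $0$. Suppose that
\begin{enumerate}[(i)]
\item either the split is trivial, or $|X_1|,|X_2|\ge\theta n$ and some vertex is crossing;
\item at most $\eps n^3$ straight triples are missing;
\item every colour lies in at least $\theta n^2$ present straight triples, and every vertex is the tail of at least $\theta n^2$ and the head of at least $\theta n^2$ present straight triples.
\end{enumerate}
Then $\bm D$ has a transversal Hamilton cycle.
\end{lemma}

\begin{proof}
Call a vertex or colour \emph{bad} if it lies in more than $\sqrt\eps n^2$ missing straight triples. There are at most $3\sqrt\eps n$ bad elements. For each bad vertex $v$, choose present straight triples $(u,v,c)$ and $(v,w,c')$. For each bad colour $c$, choose a present straight triple $(u,w,c)$. We require all the newly chosen vertices and colours to be distinct and not bad. If there are at most $\eps^{1/3}n$ crossing vertices, we also require the newly chosen vertices to be non-crossing. At most $2\eps^{1/3}n$ elements are forbidden at any time, and each excludes at most $2n$ of the candidate triples. So the choices can be made greedily by~(iii).

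Let $F$ be the resulting rainbow linear forest and let $\bm D':=\bm D/F$. By~\eqref{eq:imb}, its imbalance is $0$. In $\bm D'$, each vertex is the tail of at most $\sqrt\eps n^2$ missing straight triples and the head of at most $\sqrt\eps n^2$, and each colour lies in at most $\sqrt\eps n^2$.

If the split is non-trivial, then $\bm D'$ still has a crossing vertex. Indeed, if there were more than $\eps^{1/3}n$ crossing vertices, then one of them avoids $F$. Otherwise, any crossing vertex either avoids $F$ or is the middle of a path $uvw$ with $u,w$ non-crossing, and this path contracts to a crossing vertex.

Consider the directed multigraph on $\{1,2\}$ with an arc from $\inn(v)$ to $\out(v)$ for each vertex $v$ of $\bm D'$. It is balanced, and connected apart from any isolated vertex, so it has an Euler circuit. This gives a cyclic ordering of the vertices of $\bm D'$ in which all consecutive pairs are straight. Choose such an ordering, and a bijection from its consecutive pairs to the colours, so that as few as possible of the resulting triples are missing.

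Suppose that one of them, $(u,v,c)$, is missing, and let $j:=\out(u)=\inn(v)$. At least $\theta n/2$ consecutive pairs lie in $X_j\times Y_j$. Take any two further such pairs, with triples $(u',v',c')$ and $(u'',v'',c'')$, labelled so that $uv,u'v',u''v''$ appear in this cyclic order. Replace the three triples by
$$
(u,v',c''),\qquad(u'',v,c'),\qquad(u',v'',c).
$$
This exchanges the segments from $v$ to $u'$ and from $v'$ to $u''$. So we again have a cyclic ordering with straight pairs and distinct colours.

Each of the three new triples determines the two pairs that we chose. So at most $3\sqrt\eps n^2<\binom{\theta n/2-1}{2}$ choices create a missing triple. Any other choice contradicts minimality. Thus no triple is missing, and $\bm D'$ has a transversal Hamilton cycle.
\end{proof}

\section{Proof of the transversal Woodall theorem}\label{sec:proof}

\subsection{Sketch of the proof}

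We distinguish four cases.
\begin{itemize}
\item \emph{Few colours are solid} (Proposition~\ref{pr:A}). Then almost all triples are present, but a few vertices may have tiny degree in almost every colour. We cover these by a small rainbow linear forest and apply Lemma~\ref{lm:finish}.
\item \emph{No hole is shared by linearly many solid colours} (Proposition~\ref{pr:N}). Then the thick digraph of every large set of solid colours expands, and we can use colour absorption.
\item \emph{Almost all colours share a hole} (Proposition~\ref{pr:E}). We use the exact degree condition to remove the imbalance of the corresponding split, and apply Lemma~\ref{lm:finish}.
\item \emph{Linearly many solid colours share a hole, but many others do not} (Proposition~\ref{pr:H}). We save the former for the end, use a few of the latter to remove the imbalance, and dispose of all remaining colours by Lemma~\ref{lm:bulk}.
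\end{itemize}

\subsection{Few solid colours}

\begin{prop}\label{pr:A}
Let $0<1/n\ll\delta\ll1$. A Woodall collection with fewer than $\delta n$ $\delta$-solid colours has a transversal Hamilton cycle.
\end{prop}

\begin{proof}
If $d_c^+(u)<\delta n$, then every $v\ne u$ outside the outneighbourhood of $u$ has $d_c^-(v)>(1-\delta)n$. By this and its mirror image, each colour which is not solid lies in at most $3\delta n^2$ missing triples. So at most $4\delta n^3$ triples are missing.

Also, every colour has at least $n^2/5$ arcs. Indeed, either all its outdegrees are at least $n/2$, or at least $n/2-1$ of its indegrees exceed $n/2$.

Let $S^+$ be the set of vertices which are the tail of fewer than $n^2/10$ present triples. Define $S^-$ in the same way for heads, and let $S:=S^+\cup S^-$. Then $|S^+|,|S^-|\le5\delta n$. If $u\in S^+$ and $v\in S^-$, then $\sum_c(d_c^+(u)+d_c^-(v))<n^2/5$. Therefore
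\begin{equation}\label{eq:SS}
\text{for distinct $u\in S^+$ and $v\in S^-$, the arc $uv$ lies in at least $4n/5$ colours.}
\end{equation}

It suffices to find a rainbow linear forest $F$ with at most $11\delta n$ arcs in which each vertex of $S^+$ has an outgoing arc and each vertex of $S^-$ has an incoming arc. For then $\bm D/F$, with the trivial split, satisfies Lemma~\ref{lm:finish} with $\eps=5\delta$ and $\theta=1/20$.

\medskip\noindent
\textbf{Step 1. Separating the constrained vertices.}
Let $I:=(S^+\times\{+\})\cup(S^-\times\{-\})$. For $x=(v,+)\in I$, let $L_x$ be the bipartite graph between $V\sm S$ and $\ms C$ in which $wc$ is an edge when $vw\in D_c$. For $x=(v,-)$, use the condition $wv\in D_c$ instead.

Choose a maximal, possibly empty, set $J\subseteq I$ such that $\bigcup_{x\in J}L_x$ has a vertex cover $Z\subseteq(V\sm S)\cup\ms C$ with $|Z|\le3|J|$. By maximality, the graphs $L_x-Z$ with $x\in I\sm J$ satisfy the hypothesis of Theorem~\ref{th:haxell}. So we can choose pairwise disjoint edges $w_xc_x\in L_x-Z$ for $x\in I\sm J$. Call a colour \emph{available} if it is neither in $Z$ nor one of the $c_x$. All but at most $40\delta n$ colours are available.

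Let $P^\pm:=\{v:(v,\pm)\in J\}$ and $O:=V\sm(S\cup Z)$. An available colour $c$ has no arc from $P^+$ to $O$, and none from $O$ to $P^-$. So any $w\in O$ has $d^-_c(w)\le n-1-|P^+|$ and $d_c^+(w)\le n-1-|P^-|$. As $O\neq\emptyset$, the degree condition gives
\begin{equation}\label{eq:P}
d_c^+(u)\ge|P^+|+1\ \text{ for }u\in P^+\qquad\text{and}\qquad d_c^-(v)\ge|P^-|+1\ \text{ for }v\in P^-.
\end{equation}

\medskip\noindent
\textbf{Step 2. Covering $P^+$ and $P^-$.}
We find a rainbow linear forest $F_1$ in $V\sm O$, using available colours, in which each vertex of $P^+$ has an outgoing arc and each vertex of $P^-$ has an incoming arc. By reversing all arcs if necessary, we may assume that $|P^+|\ge|P^-|$. If $P^+=\emptyset$ there is nothing to do.

Suppose that $P^+=P^-$. Arrange this set as a path, and colour it greedily using~\eqref{eq:SS}. By~\eqref{eq:P}, in any available colour the last vertex has two outneighbours off the path, and the first vertex has two inneighbours off the path. So we can extend the path at both ends to obtain $F_1$.

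Otherwise there is $p\in P^+\sm P^-$. Form a path consisting of $p$ followed by all the vertices of $P^+\cap P^-$. This leaves $|P^+\sm P^-|\ge|P^-\sm P^+|$ vertices of $P^+$ with no outgoing arc. Add arcs from distinct such vertices to the vertices of $P^-\sm P^+$. We obtain a linear forest in which every vertex of $P^-$ has an incoming arc, and we colour it greedily using~\eqref{eq:SS}.

Now consider in turn each $u\in P^+$ which still has no outgoing arc, and take an unused available colour $c$. All arcs so far have their tails in $P^+\sm\{u\}$, so at most $|P^+|-1$ vertices have an incoming arc. By~\eqref{eq:P}, $u$ has an outneighbour in $D_c$ which has no incoming arc and is not the first vertex of the path containing $u$. Add this arc, with colour $c$. At the end we have $F_1$.

\medskip\noindent
\textbf{Step 3. Covering the rest of $S$.}
For each $x=(v,+)\in I\sm J$ such that $v$ has no outgoing arc in $F_1$, add $vw_x$ with colour $c_x$. For each $x=(v,-)\in I\sm J$ such that $v$ has no incoming arc in $F_1$, add $w_xv$ with colour $c_x$. The vertices $w_x$ are distinct and lie in $O$, so no cycle is created. The resulting forest has at most $|I|\le10\delta n$ arcs and is as required.
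\end{proof}

\subsection{No popular hole}

\begin{prop}\label{pr:N}
Let $0<1/n\ll b\ll\eta\ll\tau\ll\delta<1$. Suppose that a Woodall collection has at least $\delta n$ $\delta$-solid colours, and that no pair $(X,Y)$ is an $(\eta,\tau)$-hole in $bn$ of them. Then it has a transversal Hamilton cycle.
\end{prop}

\begin{proof}
Choose further constants so that
$$
b\ll\gamma\ll\rho\ll\lambda_1\ll\lambda_2\ll\mu\ll\lambda\ll\eta.
$$
Let $\ms S$ be the set of solid colours. For $\ms K\subseteq\ms S$ with $|\ms K|\ge2bn$, let $T_{\ms K}$ be the $\lambda$-thick digraph of the colours in $\ms K$. By Lemma~\ref{lm:thick}, $\delta^0(T_{\ms K})\ge\delta n/2$ and $T_{\ms K}$ has defect at most $3\lambda n$.

Suppose that $|X|,|Y|\ge\tau n$ and $|X|+|Y|\ge(1-\eta/4)n$. Then at least half of the colours in $\ms K$ have more than $\eta n^2$ arcs from $X$ to $Y$. By Lemma~\ref{lm:thick}(i), $T_{\ms K}$ has more than $\eta n^2/4$ such arcs. So $T_{\ms K}$ has no $(\eta/4,\tau)$-hole, and Lemma~\ref{lm:close} applies to it with $\xi=3\lambda$.

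\medskip\noindent
\textbf{Step 1. Finding a colour absorber.}
Let $W$ be a random set of $\mu n$ vertices. We may assume that the conclusion of Fact~\ref{fact} holds for all neighbourhoods in all colours. By Lemma~\ref{lm:close} with $F$ empty, we may also assume that $T_{\ms S}[W]$ has a Hamilton path $P$.

Apply Lemma~\ref{lm:mmp}, with $\lambda_3=\lambda$, to the bipartite graph joining each arc of $P$ to the colours in $\ms S$ which contain it. Writing $\ell:=\lambda_1e(P)$, we obtain disjoint $\ms A,\ms B\subseteq\ms S$ with $|\ms A|=e(P)-\ell$ and $|\ms B|\ge2\ell$. The path $P$ can be rainbow coloured using $\ms A$ and any $\ell$ colours of $\ms B$. Fix $\ms B_0\subseteq\ms B$ of size $\ell$, and note that $\ell\ge2bn$.

\medskip\noindent
\textbf{Step 2. Using the other colours.}
Let $R$ be a uniformly random subset of $V$ of size $\rho n$, and let $V':=V\sm(W\cup R)$. We may assume that $R$ satisfies the conclusion of Lemma~\ref{lm:close} for $T_{\ms B_0}$. By Fact~\ref{fact}, we may also assume that $|R\cap W|\le2\mu|R|$ and that every $D_c[V']$ has defect at most $n^{3/4}$.

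Let $t:=|R\sm W|+\gamma n+1$, so that $t\le\lambda\ell$. Choose $\ms B_1\subseteq\ms B\sm\ms B_0$ of size $t$, and let $\ms K:=\ms C\sm(\ms A\cup\ms B_0\cup\ms B_1)$. Then
$$
|\ms K|=n-(|W|-1)-t=|V'|-\gamma n.
$$
By Lemma~\ref{lm:bulk}, there is a rainbow linear forest $F$ with vertex set $V'$ which uses exactly the colours in $\ms K$ and has $\gamma n$ paths.

\medskip\noindent
\textbf{Step 3. Closing the cycle and absorbing.}
The forest $F\cup P$ has $\gamma n+1$ paths and meets $R$ in $R\cap W$. By the choice of $R$, it extends to a cycle on $V$ by adding arcs of $T_{\ms B_0}$. There are exactly $t\le\lambda|\ms B_0|$ new arcs, and we colour them greedily from $\ms B_0$. The unused colours are now those of $\ms A$ together with exactly $\ell$ colours of $\ms B_0\cup\ms B_1$. We use these to colour $P$.
\end{proof}

\subsection{A common hole}

\begin{prop}\label{pr:E}
Let $0<1/n\ll\alpha\ll\tau,\delta$. Suppose that a Woodall collection has at least $\delta n$ $\delta$-solid colours, and that some pair $(X,Y)$ is an $(\alpha,\tau)$-hole in all but at most $\alpha n$ colours. Then it has a transversal Hamilton cycle.
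\end{prop}

\begin{proof}
Choose $\theta$ with $\alpha\ll\theta\ll\tau,\delta$, and take the split given by Lemma~\ref{lm:clean} with $\ms D=\ms C$. By exchanging the labels $1$ and $2$ if necessary, we may assume that $k\ge0$.

Call a colour \emph{skew} if it has fewer than $\theta n^2$ straight arcs. By~\ref{s1} and~\ref{s2}, the number $q$ of skew colours is at most $\alpha n$, and at most $3\alpha^{1/3}n^3$ straight triples are missing. Our aim is a small rainbow matching $M$ of weight $k$ which uses every skew colour and is such that $\bm D/M$ has a crossing vertex.

\medskip\noindent
\textbf{Step 1. Correcting the imbalance up to parity.}
We first find a rainbow matching $M_1$ with at most $k+2$ arcs such that
\begin{equation}\label{eq:M1}
|k-\omega(M_1)|\le1\qquad\text{and}\qquad k-\omega(M_1)\equiv q'\pmod2,
\end{equation}
where $q'$ is the number of skew colours not used by $M_1$.

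\smallskip\noindent
\emph{Case 1: $k>0$.} Fix a crossing vertex $z$, which exists since $k\ne0$. We greedily choose disjoint arcs of weight $1$ which avoid $z$ and have distinct non-skew colours. We take $k$ arcs if $q$ is even, and $k+1$ arcs if $q$ is odd. At each step at least $n/2$ colours may be used. By Lemma~\ref{lm:weights}(iii), they give at least $\tau^2kn^2/32$ present triples of weight $1$. At most $2k+1\le3k$ vertices must be avoided, and by~\ref{s4} they lie in at most $18\theta kn^2$ of these triples. So each step succeeds.

\smallskip\noindent
\emph{Case 2: $k=0$ and $q$ is even.} If there is a crossing vertex, let $M_1$ be empty. Otherwise $X_1=Y_1$ and $X_2=Y_2$. If $u,v$ lie in different parts and $uv\notin D_c$, then at most $n-2$ of the arcs counted by $d_c^+(u)+d_c^-(v)$ lie within a part. So at least two of them go from the part of $u$ to the part of $v$.

Fix distinct non-skew colours $c,c'$. By the above, no single vertex meets all the arcs of $D_c$ from $X_1$ to $X_2$. By K\"onig's theorem there are two disjoint such arcs $e_1,e_2$. Take $u\in X_2$ and $v\in X_1$ outside $e_1\cup e_2$. Then $D_{c'}$ has an arc $e$ from $X_2$ to $X_1$ which is incident to $u$ or $v$. This arc is disjoint from some $e_i$, and we let $M_1:=\{e,e_i\}$. Each of its arcs contracts to a crossing vertex.

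\smallskip\noindent
\emph{Case 3: $k=0$ and $q$ is odd.} If some non-skew colour has a non-straight arc, let $M_1$ consist of this arc. Otherwise, by Lemma~\ref{lm:weights}(ii), each non-skew colour is the complete bipartite digraph with parts $X_1,X_2$. Since all its arcs are straight, every vertex is crossing. A skew colour is not equal to this digraph, so by the same lemma it has a straight arc. Let $M_1$ consist of that arc.

\medskip\noindent
\textbf{Step 2. Using the skew colours.}
By~\eqref{eq:M1}, we can assign weights $\pm1$ to the $q'$ remaining skew colours so that these weights sum to $k-\omega(M_1)$. By Lemma~\ref{lm:weights}(i), each of these colours has at least $\theta n^2$ arcs of its assigned weight. So we can greedily extend $M_1$ to a rainbow matching $M$ of weight $k$ which uses every skew colour. If there is a crossing vertex outside $M_1$, we keep one such vertex uncovered.

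If there is no such vertex, then we are in the second part of Case~2 or the first part of Case~3. In the former, the arcs of $M_1$ contract to crossing vertices. In the latter, $q'\ge1$, and each arc of $M\sm M_1$ is a non-straight arc between non-crossing vertices. So in all cases $\bm D/M$ has a crossing vertex.

By~\eqref{eq:imb}, $\bm D/M$ has imbalance $0$. It has no skew colour left, and $e(M)\le2\alpha^{1/3}n$. Together with~\ref{s1} and~\ref{s3}, this shows that Lemma~\ref{lm:finish} applies to $\bm D/M$, with $4\alpha^{1/3}$ and $\theta/2$ in place of $\eps$ and $\theta$.
\end{proof}

\subsection{A popular hole}

\begin{prop}\label{pr:H}
Let $0<1/n\ll b\ll\eta\ll\tau,\delta$. Suppose that a Woodall collection has at least $\delta n$ $\delta$-solid colours, and that some pair $(X,Y)$ is an $(\eta,\tau)$-hole in at least $bn$ of them. Then it has a transversal Hamilton cycle.
\end{prop}

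\begin{proof}
Choose further constants so that
$$
1/n\ll\gamma\ll b\ll\eta\ll\zeta\ll\alpha\ll\tau,\delta.
$$
Let $\ms D$ be a set of $m:=bn$ solid colours in which $(X,Y)$ is an $(\eta,\tau)$-hole, and let $s:=\zeta m$. Take the split given by Lemma~\ref{lm:clean} for $\ms D$, with $\eta,\alpha$ in place of $\alpha,\theta$.

Say that a colour is \emph{rich in $w$} if it has at least $\alpha n^2$ arcs of weight $w$. By Lemma~\ref{lm:weights}(i), each colour is rich in $0$, or in both $1$ and $-1$. If fewer than $3s$ colours are rich in $1$, then $(X_1,Y_2)$ is an $(\alpha,\tau/2)$-hole in all but $\alpha n$ colours, and we are done by Proposition~\ref{pr:E}. The same applies to the weight $-1$ and the pair $(X_2,Y_1)$. So we may assume that at least $3s$ colours are rich in $1$, and at least $3s$ are rich in $-1$.

We may also assume that some colour $c^*$ has arcs with weights of both parities. Otherwise, by Lemma~\ref{lm:weights}(ii), all colours are the same balanced complete bipartite digraph, and we are done. Fix a weight $w^*$ in which $c^*$ is rich, and an arc $e^*\in D_{c^*}$ with $|\omega(e^*)-w^*|=1$.

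Choose disjoint sets $\ms E^+,\ms E^-$ of $s$ colours each, avoiding $c^*$, whose members are rich in $1$ and in $-1$ respectively. Let $\ms E:=\ms E^+\cup\ms E^-\cup\{c^*\}$.

\medskip\noindent
\textbf{Step 1. Using the colours outside $\ms D\cup\ms E$.}
Let $U$ be a uniformly random vertex set of size $r:=|\ms D\cup\ms E|-\gamma n-2$. So $r=(1\pm3\zeta)m$. Let $V':=V\sm(U\cup V(e^*))$. By Fact~\ref{fact} and~\ref{s1}--\ref{s3}, we may assume the following.
\begin{enumerate}[label=(U\arabic*)]
\item\label{u1} Every $D_c[V']$ has defect at most $n^{3/4}$.
\item\label{u2} Each of $X_1,X_2,Y_1,Y_2$ meets $U$ in at least $\tau r/3$ vertices, and $|\sum_{v\in U}(\inn(v)-\out(v))|\le2\eta^{1/3}m$.
\item\label{u3} A colour which is rich in $w$ has at least $\alpha r^2/2$ arcs of weight $w$ in $U$.
\item\label{u4} Each colour in $\ms D$ lies in at most $3\eta^{1/3}r^2$ missing straight triples with head and tail in $U$.
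\item\label{u5} Each vertex of $V$ is the tail of at least $\alpha mr/2$ present straight triples with head in $U$ and colour in $\ms D$. The same holds with head and tail exchanged.
\end{enumerate}
Let $\ms K:=\ms C\sm(\ms D\cup\ms E)$. Then $\gamma n\le|V'|-|\ms K|\le\gamma n+2$. By~\ref{u1} and Lemma~\ref{lm:bulk}, there is a rainbow linear forest $F$ with vertex set $V'$ which uses exactly the colours in $\ms K$ and has at most $\gamma n+2$ paths.

All but at most $\gamma n+4$ vertices of $\bm D/F$ lie in $U$. So by~\ref{u2}, the imbalance $k'$ of $\bm D/F$ satisfies
$$
|k'|\le2\eta^{1/3}m+\gamma n+4\le s/2.
$$

\medskip\noindent
\textbf{Step 2. Removing the imbalance.}
Fix $c_1\in\ms E^+$. Consider the ways of assigning to each colour in $\ms E^+\cup\ms E^-$ a weight in which it is rich, where $c_1$ is always assigned $1$. Every colour is rich in a non-negative weight and in a non-positive weight. So some assignment has sum at least $s$, and some assignment has sum at most $1-s$.

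We can pass from one of these to the other by changing one weight at a time, and each change alters the sum by at most $2$. Hence some assignment has as its sum one of the two consecutive integers $k'-w^*$ and $k'-\omega(e^*)$. In the first case, assign the weight $w^*$ to $c^*$. In the second case, place $c^*$ on the arc $e^*$.

By~\ref{u3} and since $\zeta\ll\alpha$, we can greedily place the colours which have been assigned weights on disjoint arcs of those weights in $U\sm V(e^*)$. If $U\sm V(e^*)$ contains a crossing vertex, we keep one such vertex uncovered. If it does not, then the arc of colour $c_1$ contracts to a crossing vertex.

We obtain a rainbow matching $M$ of weight $k'$, disjoint from $F$, which uses exactly the colours in $\ms E$. So $\bm D':=\bm D/(F\cup M)$ has imbalance $0$ and has a crossing vertex.

\medskip\noindent
\textbf{Step 3. Finishing with the colours in $\ms D$.}
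The colour set of $\bm D'$ is $\ms D\sm\ms E$. So $\bm D'$ has $N$ colours and $N$ vertices, where $m-2s-1\le N\le m$. At least $m-5s$ of its vertices are vertices of $U$ not covered by $M$, and so at most $5s$ are not.

By~\ref{u4}, the number of missing straight triples in $\bm D'$ is at most
$$
3\eta^{1/3}r^2N+10sN^2\le20\zeta N^3.
$$
By~\ref{u2} and~\ref{u4}, the sets $X_1,X_2$ of $\bm D'$ have size at least $\alpha N$, and each colour lies in at least $\alpha N^2$ present straight triples. By~\ref{u5}, each vertex of $\bm D'$ is the tail of at least $\alpha N^2/4$ present straight triples, and likewise the head. So Lemma~\ref{lm:finish} applies with $\eps=20\zeta$ and $\theta=\alpha/4$, and gives a transversal Hamilton cycle.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Choose constants
$$
0<1/n_0\ll b\ll\eta\ll\tau\ll\delta\ll1,
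$$
and take a Woodall collection on $n\ge n_0$ vertices. If fewer than $\delta n$ colours are $\delta$-solid, apply Proposition~\ref{pr:A}. Otherwise, apply Proposition~\ref{pr:H} if some pair is an $(\eta,\tau)$-hole in at least $bn$ solid colours, and Proposition~\ref{pr:N} if there is no such pair.
\end{proof}

\section{Concluding remarks}\label{sec:conclude}

We have shown that the conditions of Ore and Woodall are colour-blind for large $n$. We end with three directions which our proof leaves open.

\medskip\noindent
\textbf{Small orders.}
Our argument relies on random sampling and on Theorem~\ref{th:kot}, and we have not estimated $n_0$. The theorem of Joos and Kim holds for every $n\ge3$. It would be interesting to know whether the same is true of Theorems~\ref{th:ore} and~\ref{th:main}.

\medskip\noindent
\textbf{Degree sequences.}
Bradshaw and Li, Li and Li also raised the analogue of Problem~\ref{prob} for P\'osa's condition (see~\cite{SWW}). One can ask the same question for the weaker condition of Chv\'atal. Our treatment of holes does not extend to these settings. Under a degree sum condition, a hole forces two nearly complete blocks, by Lemma~\ref{lm:hole}. Under a degree sequence condition, a graph can have nested holes of all sizes at once.

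\medskip\noindent
\textbf{Meyniel's condition.}
Meyniel's theorem states that a strongly connected $n$-vertex digraph is Hamiltonian if any two non-adjacent vertices have total degrees summing to at least $2n-1$. It implies Woodall's theorem, and it also covers strongly connected tournaments, whose transversal Hamilton cycles were studied by Chakraborti, Kim, Lee and Seo~\cite{CKLS}. A positive answer to the following would unite the two settings.

\begin{prob}
Let $n$ be large, and let $D_1,\ldots,D_n$ be strongly connected digraphs on a common set of $n$ vertices, each satisfying Meyniel's condition. Must there be a transversal Hamilton cycle?
\end{prob}

\end{document}
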